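\documentclass[a4paper,12pt,reqno]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[left=2.5cm,right=2.5cm,bottom=3cm,top=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\dd}{\sqrt{-1}\partial\bar{\partial}}

\begin{document}

\title[Green's function estimates by truncation]{Green's function estimates for compact K\"ahler manifolds by truncation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
W. Zhang and Y. Zhang proved integral estimates, at the critical exponents, for Green's function of a K\"ahler metric with $L^p$ volume density and for its gradient. We give a short proof of their theorem. The solution of one auxiliary complex Monge-Amp\`ere equation is cut off from below, and the $\alpha$-invariant controls the set where it has been changed. No $L^\infty$ estimate, entropy computation or iteration is needed, and the uniform lower bound of Green's function is proved along the way. The argument also improves the geometric consequences. For example, a ball of radius $R\le1$ has relative volume at least $cR^{2n}(1-\log R)^{-n}$, and this is sharp.
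\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background and motivation}
Uniform bounds for Green's function of a Riemannian manifold usually require a lower bound of the Ricci curvature. Guo-Phong-Sturm \cite{GPS} and Guo-Phong-Song-Sturm \cite{GPSS1,GPSS2,GPSS3} discovered that, for K\"ahler metrics, an integral bound of the volume density can take its place; see also Guedj-T\^o \cite{GT}, Vu \cite{V} and Nguyen-Vu \cite{NV}. Their estimates lead to bounds on diameters, volumes of balls, Sobolev constants and eigenvalues.

Let $(X,\omega_X)$ be a connected compact K\"ahler manifold of dimension $n\ge2$. For a K\"ahler metric $\omega$ on $X$ put
$$V_\omega:=\int_X\omega^n,\qquad \mu:=\frac{\omega^n}{V_\omega},\qquad \nu:=\frac{\omega_X^n}{V_{\omega_X}},\qquad f_\omega:=\frac{d\mu}{d\nu},$$
and let $\|\cdot\|_q$ be the norm of $L^q(X,\mu)$. Given positive numbers $\alpha,A,K,p$ with $p>1$, we consider the following hypotheses.
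\begin{itemize}
\item[(H1)] There is a smooth real $(1,1)$-form $\chi\in[\omega]$ such that $\int_Xe^{-\alpha\psi}d\nu\le A$ for all $\psi\in PSH(X,\chi)$ with $\sup_X\psi=0$.
\item[(H2)] $\|f_\omega\|_{L^p(X,\nu)}\le K$.
\end{itemize}
Green's function $G_\omega$ is determined by $\Delta_\omega G_\omega(x,\cdot)=-\delta_x+V_\omega^{-1}$ and $\int_XG_\omega(x,\cdot)\omega^n=0$. We work with its positive, normalized version
\begin{equation}\label{defg}
g_x:=V_\omega G_\omega(x,\cdot)+M,\qquad\text{where}\quad M:=2-V_\omega\inf_{X\times X}G_\omega .
\end{equation}
This is the function $V_\omega\mathcal G_\omega(x,\cdot)$ of \cite{ZZ1}. The critical exponents for $g_x$ and $\nabla g_x$ are
$$r:=\frac{n}{n-1}\in(1,2]\qquad\text{and}\qquad s:=\frac{2n}{2n-1}.$$
The works cited above bound $M$, as well as $\|g_x\|_q$ for $q<r$ and $\|\nabla g_x\|_q$ for $q<s$. W. Zhang and Y. Zhang reached the critical exponents.

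\begin{theorem}[{\cite[Theorem 1.2]{ZZ1}}]\label{thmzz}
Let $h:(0,\infty)\to(0,\infty)$ be increasing, put $\bar h(v):=vh^{\frac1n}(v)$, and suppose that $\int_1^\infty\frac{dv}{\bar h(v)}<\infty$. There is $C=C(n,\alpha,A,K,p,h)$ such that, for every K\"ahler metric $\omega$ satisfying {\rm(H1)} and {\rm(H2)} and every $x\in X$,
$$\text{\rm(i)}\ \int_X\left(\frac{g_x}{\bar h(\log(g_x+1))}\right)^{r}d\mu\le C,\qquad
\text{\rm(ii)}\ \int_X\left(\frac{|\nabla g_x|}{\bar h(\log(g_x+1))}\right)^{s}d\mu\le C.$$
\end{theorem}

The proof in \cite{ZZ1}, where $h$ is also assumed Lipschitz, has three parts. The first is a uniform version of Ko{\l}odziej's $L^\infty$ estimate \cite{K} for densities in general Orlicz classes, which takes two auxiliary equations and a De Giorgi iteration. The second is the bound on $M$. It is quoted from the earlier works, where it needs further auxiliary equations and again an $L^\infty$ estimate. The third is an entropy bound for an auxiliary equation adapted to $h$.

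Two later papers are closely related. L. Zhang and Z. Zhang \cite{ZlZz} treat volume densities in Orlicz spaces, also by way of an $L^\infty$ estimate. W. Zhang and Y. Zhang \cite{ZZ2}, drawing on \cite{TW} and \cite{GPSS1,GPSS2}, prove a weak-type estimate for Green's function under an $L^1(\log L)^q$ condition.

Our purpose is to prove Theorem \ref{thmzz} directly, without taking any of these three parts as an input.

\subsection{Main results}
The function $h$ plays no role until the last step. Theorem \ref{thmzz} follows from the next statement by summing a series. From now on $C$ and $c$ denote positive constants which depend only on $n,\alpha,A,K,p$ and may change from line to line.

\begin{theorem}\label{thmmain}
Let $\omega$ satisfy {\rm(H1)} and {\rm(H2)}. Then $M\le C$, and for all $x\in X$ and $T\ge2$,
\begin{itemize}
\item[(i)] $\|\min\{g_x,T\}\|_r\le C\log T$;
\item[(ii)] $\|\nabla\min\{g_x,T\}\|_s\le C\log T$.
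\end{itemize}
\end{theorem}

As in \cite{GPS,GPSS1,ZZ1}, we solve an auxiliary Monge-Amp\`ere equation, apply the arithmetic-geometric mean inequality, and insert the result in Green's formula. This use of auxiliary equations goes back to Chen-Cheng \cite{CC} and Guo-Phong-Tong \cite{GPT}. Green's formula contains the value of the auxiliary potential at the pole $x$, and that is why the earlier proofs need an $L^\infty$ estimate.

We instead cut the potential off at a level $-L$, a familiar operation in pluripotential theory. The value at the pole then costs about $L$. The differential inequality is lost only on a set of measure $O(e^{-cL})$, on which $\min\{g_x,T\}$ is negligible if $L$ is a large multiple of $\log T$. This gives
$$\|\min\{g_x,T\}\|_r\le M+C\log T.$$
The same inequality bounds $M$. Indeed $M=\|g_x\|_1$ and its coefficient is exactly $1$, so a large $M$ would force every $g_x/M$ to be almost constant. Green's formula at a minimum point of $G_\omega$ rules this out.

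Apart from classical facts about the Laplacian of a fixed closed manifold, the proof uses only Yau's existence theorem.

\subsection{Applications}
Since Theorem \ref{thmmain} is stronger than Theorem \ref{thmzz}, it improves the geometric estimates of \cite{ZZ1}. Let $H_\omega$ be the heat kernel, let $0=\lambda_0<\lambda_1\le\cdots$ be the eigenvalues of $-\Delta_\omega$, and let $\phi_k$ be corresponding eigenfunctions, orthonormal in $L^2(X,\omega^n)$. Put $\ell(v):=\log(v+3)$.

\begin{theorem}\label{thmgeom}
Let $\omega$ satisfy {\rm(H1)} and {\rm(H2)}. The following hold for all $x\in X$, $R\in(0,1]$, $t>0$ and $k\ge1$.
\begin{itemize}
\item[(a)] (Volume non-collapsing) $\mu(B_\omega(x,R))\ge cR^{2n}(1-\log R)^{-n}$.
\item[(b)] (Sobolev-type inequality) For nonconstant $u\in W^{1,2}(X)$ with mean $\bar u=\int_Xu\,d\mu$,
$$\int_XN\left(\frac{c\,|u-\bar u|^2}{\|\nabla u\|_2^2}\right)d\mu\le1,\qquad\text{where}\quad N(v):=\left(\frac{v}{\ell(v)}\right)^{\frac n{n-1}}.$$
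\item[(c)] (Heat kernel) $V_\omega H_\omega(x,x,t)\le1+Ct^{-n}\ell^n(1/t)$.
\item[(d)] (Eigenvalues) $\lambda_k\ge c\,k^{\frac1n}/\ell(k)$.
\item[(e)] (Eigenfunctions) $V_\omega\phi_k(x)^2\le C\lambda_k^n\ell^n(\lambda_k)$.
\end{itemize}
\end{theorem}

In \cite[Theorem 1.3]{ZZ1} each logarithm has twice the present exponent, plus $\epsilon$. The example in Appendix \ref{app} shows that Theorem \ref{thmmain} (i) and Theorem \ref{thmgeom} (a) are sharp up to the constants.

\subsection{Organization of the paper}
\begin{itemize}
\item Section \ref{sect-pre} lists the tools.
\item Sections \ref{sect-green} and \ref{sect-grad} contain the whole proof of Theorems \ref{thmmain} and \ref{thmzz}.
\item Sections \ref{sect-vol} and \ref{sect-spec} deduce Theorem \ref{thmgeom}.
\item Appendix \ref{app} gives the example.
\end{itemize}

\section{Preliminaries: Green's formula and sublevel sets of potentials}\label{sect-pre}

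Fix $\omega$ satisfying (H1) and (H2), and write $\omega=\chi+\dd\varphi$ with $\sup_X\varphi=0$. Our conventions are $\Delta u=\Delta_\omega u=\mathrm{tr}_\omega\dd u$ and $|\nabla u|^2=\mathrm{tr}_\omega(\sqrt{-1}\partial u\wedge\bar\partial u)$. The Riemannian conventions change only the constants in Theorem \ref{thmmain}.

We recall the classical properties of Green's function \cite[Chapter 4]{Au}. It is smooth off the diagonal and tends to $+\infty$ at the diagonal, so its infimum is finite and attained. By \eqref{defg},
$$g_x\ge2,\qquad \int_Xg_x\,d\mu=M\ge2,\qquad \Delta g_x=1\ \text{ on }X\setminus\{x\}.$$
Moreover $|\nabla g_x|$ is integrable, and Green's formula reads
\begin{align}
u(x)&=\int_Xu\,d\mu-\int_Xg_x\,\Delta u\,d\mu&&\text{for }u\in C^2(X),\label{green1}\\
u(x)&=\int_Xu\,d\mu+\int_X\langle\nabla g_x,\nabla u\rangle\,d\mu&&\text{for Lipschitz }u.\label{green2}
\end{align}
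For $T\ge2$ we write $g_{x,T}:=\min\{g_x,T\}$. This function is Lipschitz and equals $T$ near $x$.

\begin{theorem}[Yau \cite{Y}]\label{yau}
For every smooth $F>0$ with $\|F\|_n=1$ there is $\psi\in C^\infty(X)$ such that
$$\chi+\dd\psi>0,\qquad(\chi+\dd\psi)^n=F^n\omega^n,\qquad\sup_X\psi=0.$$
\end{theorem}

The hypotheses (H1) and (H2) are used only through the following lemma.

\begin{lemma}\label{tail}
Put $\beta:=\alpha(1-\frac1p)$ and $B:=KA^{1-\frac1p}$. If $\psi\in PSH(X,\chi)$ and $\sup_X\psi=0$, then
$$\mu(\psi<-L)\le Be^{-\beta L}\qquad\text{for all }L\ge0.$$
In particular $\int_X(-\varphi)\,d\mu\le B/\beta$.
\end{lemma}

\begin{proof}
By (H1), $\nu(\psi<-L)\le Ae^{-\alpha L}$. By (H2) and H\"older's inequality, $\mu(E)\le K\nu(E)^{1-\frac1p}$ for every Borel set $E$. This proves the first claim. For the second, take $\psi=\varphi$ and integrate in $L$.
\end{proof}

\section{Estimate on truncated Green's function: proof of Theorem \ref{thmmain} (i)}\label{sect-green}

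We first prove the key inequality, for which no bound on $M$ is assumed.

\begin{prop}\label{key}
For all $x\in X$ and $T\ge2$,
\begin{equation}\label{keyineq}
\|g_{x,T}\|_r\le M+C\log T.
\end{equation}
\end{prop}

\begin{proof}
Let $F>0$ be smooth with $\|F\|_n=1$, let $\psi$ be given by Theorem \ref{yau}, and put $w:=\psi-\varphi$. Then $\psi\le w\le-\varphi$, and the arithmetic-geometric mean inequality gives
$$\Delta w=\mathrm{tr}_\omega(\chi+\dd\psi)-n\ge nF-n.$$
Put $L:=\frac r\beta\log T$ and $Z:=\{\psi<-L\}$. Choose a smooth convex function $\rho$ on $\mathbb R$ with $0\le\rho'\le1$, $\rho\ge-L-1$, and $\rho(t)=t$ for $t\ge-L$. Since $w\ge-L$ outside $Z$, the function $u:=\rho(w)$ satisfies
$$-L-1\le u\le-\varphi,\qquad\Delta u\ge\rho'(w)\Delta w\ge nF\,\mathbf 1_{X\setminus Z}-n.$$
Multiply the last inequality by $g_x>0$ and integrate. By \eqref{green1} and Lemma \ref{tail},
$$n\int_{X\setminus Z}g_xF\,d\mu-nM\le\int_Xg_x\Delta u\,d\mu=\int_Xu\,d\mu-u(x)\le\frac B\beta+L+1.$$
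On $Z$ we use H\"older's inequality, with $\frac1r+\frac1n=1$, and Lemma \ref{tail}:
$$\int_Zg_{x,T}F\,d\mu\le T\mu(Z)^{\frac1r}\le TB^{\frac1r}e^{-\beta L/r}=B^{\frac1r}.$$
Together these give $\int_Xg_{x,T}F\,d\mu\le M+C\log T$. The supremum of the left side over all such $F$ is $\|g_{x,T}\|_r$.
\end{proof}

\begin{prop}\label{lower}
We have $M\le C$.
\end{prop}

\begin{proof}
Here $o(1)$ denotes a quantity bounded in absolute value by a function of $M,n,\alpha,A,K,p$ alone which tends to $0$ as $M\to\infty$. Put $a_x:=g_x/M$, so that $\int_Xa_x\,d\mu=1$.

\smallskip
\noindent\underline{Step 1: $\|a_x-1\|_1=o(1)$ for every $x$.}
Let $v:=\min\{a_x,M\}$. By \eqref{keyineq} with $T=M^2$, we have $\int_Xv^rd\mu\le1+o(1)$. For $\tau\ge M$, Chebyshev's inequality and \eqref{keyineq} with $T=M\tau$ give
$$\mu(a_x\ge\tau)^{\frac1r}\le\frac{M+C\log(M\tau)}{M\tau}\le\frac{C\log\tau}{\tau}.$$
Since $r>1$, it follows that $1-\int_Xv\,d\mu=\int_M^\infty\mu(a_x\ge\tau)\,d\tau=o(1)$. The function $t^r$ is convex, and its second derivative is at least $r(r-1)$ on $(0,1]$. Hence
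$$\frac{r(r-1)}2\int_X(1-v)_+^2\,d\mu\le\int_X\big(v^r-1-r(v-1)\big)\,d\mu\le o(1).$$
As $a_x$ has mean $1$, we obtain $\|a_x-1\|_1=2\int_X(1-a_x)_+d\mu=2\int_X(1-v)_+d\mu=o(1)$.

\smallskip
\noindent\underline{Step 2: Green's formula at a minimum point.}
Let $G_\omega$ attain its minimum at $(x,y)$, so that $a_x(y)=2/M$. The function $u:=(2-a_x)_+^3$ vanishes near $x$ and is of class $C^2$. Since $\Delta a_x=1/M$ away from $x$, convexity gives $\Delta u\ge-\frac3M(2-a_x)_+^2$. Thus \eqref{green1}, applied at $y$, yields
$$\Big(2-\frac2M\Big)^3=u(y)\le\int_X(2-a_x)_+^3\,d\mu+3\int_Xa_y\,(2-a_x)_+^2\,d\mu=4+o(1).$$
The last equality follows from Step 1 for $a_x$ and $a_y$, because $(2-t)_+^2$ and $(2-t)_+^3$ are bounded and Lipschitz on $[0,\infty)$. The left side tends to $8$ as $M\to\infty$. Therefore $M$ is bounded in terms of $n,\alpha,A,K,p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmmain} (i)]
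Combine Propositions \ref{key} and \ref{lower}.
\end{proof}

\begin{rem}
The bound on $M$ is due to \cite{GPSS1,GPSS2,GT}. Step 1 is related in spirit to the key proposition of \cite[Section 2]{GT}, which also exploits the fact that the Laplace and Monge-Amp\`ere equations agree to first order. Step 2 has a counterpart for reversible Markov chains, where the lower bound and the $L^1$ norm of Green's function are comparable mixing parameters \cite[Chapter 4]{AF}.
\end{rem}

\section{Estimate on the gradient: proof of Theorem \ref{thmmain} (ii) and Theorem \ref{thmzz}}\label{sect-grad}

We pass to the gradient by the argument of \cite[Lemma 5.6]{GPSS1}, with a logarithmic test function.

\begin{proof}[Proof of Theorem \ref{thmmain} (ii)]
The Lipschitz function $u:=\log(T/g_{x,T})$ vanishes at $x$ and is at most $\log T$. So \eqref{green2} gives
$$\int_X\frac{|\nabla g_{x,T}|^2}{g_{x,T}}\,d\mu=\int_Xu\,d\mu\le\log T.$$
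Since $\frac1s=\frac12+\frac1{2r}$, H\"older's inequality and part (i) imply
\[
\|\nabla g_{x,T}\|_s\le(\log T)^{\frac12}\,\|g_{x,T}\|_r^{\frac12}\le C\log T.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmzz}]
As $\log(g_x+1)\ge\log3>1$, the sets
$$E_j:=\{2^j\le\log(g_x+1)<2^{j+1}\},\qquad j\ge0,$$
cover $X\setminus\{x\}$. On $E_j$ we have $g_x<\exp(2^{j+1})$ and $\bar h(\log(g_x+1))\ge2^jh^{\frac1n}(2^j)$. Apply Theorem \ref{thmmain} with $T=\exp(2^{j+1})$ on $E_j$ and use the triangle inequality:
$$\left\|\frac{g_x}{\bar h(\log(g_x+1))}\right\|_r+\left\|\frac{\nabla g_x}{\bar h(\log(g_x+1))}\right\|_s\le\sum_{j\ge0}\frac{C\,2^{j+1}}{2^jh^{\frac1n}(2^j)}=2C\sum_{j\ge0}h^{-\frac1n}(2^j).$$
Since $h$ is increasing, the last sum is at most $h^{-\frac1n}(1)+\frac1{\log2}\int_1^\infty\frac{dv}{\bar h(v)}$.
\end{proof}

\begin{rem}
If one adds the integrals over the sets $E_j$ instead of the norms, one finds that (i) needs only $\int_1^\infty v^{-1}h^{-\frac1{n-1}}(v)\,dv<\infty$, and (ii) needs only $\int_1^\infty v^{-1}h^{-\frac2{2n-1}}(v)\,dv<\infty$.
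\end{rem}

\section{Volume of balls: proof of Theorem \ref{thmgeom} (a)}\label{sect-vol}

We record the consequences of Theorem \ref{thmmain} (i) needed in this section and the next. Put $b:=\frac{1+r}2\in(1,r)$ and $\varepsilon(T):=T^{1-r}\log^rT=(T^{-1}\log^nT)^{\frac1{n-1}}$. For $T\ge2$,
\begin{equation}\label{cons}
\|g_{x,T}\|_2^2\le CT\varepsilon(T),\qquad\int_{\{g_x\ge T\}}g_x\,d\mu\le T^{1-b}\int_{\{g_x\ge T\}}g_x^b\,d\mu\le C\varepsilon(T).
\end{equation}
The first estimate follows from $g_{x,T}^2\le T^{2-r}g_{x,T}^r$. The second follows by integrating the bound $\mu(g_x\ge t)\le Ct^{-r}\log^rt$, valid for $t\ge2$. Also, for every $\delta>0$ there is $\Lambda=\Lambda(n,\delta)\ge2$ such that
\begin{equation}\label{Tlambda}
T_\lambda:=\Lambda\lambda^{n-1}\ell^n(\lambda)\quad\text{satisfies}\quad\varepsilon(T_\lambda)\le\frac\delta\lambda\quad\text{for all }\lambda\ge1,
\end{equation}
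because $\log T_\lambda\le(\log\Lambda+2n)\ell(\lambda)$.

\begin{proof}[Proof of Theorem \ref{thmgeom} (a)]
Let $\Omega:=B_\omega(x,R)$. We may assume $\mu(\Omega)\le\frac12$. As in \cite{GPSS1,ZZ1} we insert a cutoff function in Green's formula: \eqref{green2} for $(1-d_\omega(x,\cdot)/R)_+$ gives
$$R\le C\int_\Omega|\nabla g_x|\,d\mu.$$
Next apply \eqref{green2} to $(g_{x,S}+T)^{1-b}$ and let $S\to\infty$. This gives
$$(b-1)\int_X\frac{|\nabla g_x|^2}{(g_x+T)^b}\,d\mu\le T^{1-b}.$$
By the Cauchy-Schwarz inequality and \eqref{cons},
$$R^2\le CT^{1-b}\int_\Omega(g_x+T)^b\,d\mu\le C_1\big(T\mu(\Omega)+\varepsilon(T)\big)$$
for a uniform constant $C_1$. Take $T=T_\lambda$ in \eqref{Tlambda}, with $\lambda=R^{-2}$ and $\delta=\frac1{2C_1}$. Then
$$\mu(\Omega)\ge\frac{R^2}{2C_1T_\lambda}=\frac{cR^{2n}}{\ell^n(R^{-2})},$$
and $\ell(R^{-2})\le2(1-\log R)$.
\end{proof}

\section{Spectral and Sobolev estimates: proof of Theorem \ref{thmgeom} (b)--(e)}\label{sect-spec}

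The functions $e_k:=V_\omega^{1/2}\phi_k$ are orthonormal in $L^2(X,\mu)$. The four remaining items all follow from a bound on the spectral function
$$P(\lambda,x):=\sum_{0<\lambda_k\le\lambda}e_k(x)^2.$$

\begin{prop}\label{spec}
For all $\lambda>0$ and $x\in X$, we have $P(\lambda,x)\le C\lambda^n\ell^n(\lambda)$.
\end{prop}

\begin{proof}
By \eqref{green1}, $\|e_1\|_\infty\le\lambda_1M\|e_1\|_\infty$, so $P(\lambda,x)=0$ for $\lambda<1/M$. Since $M\le C$ and $P$ increases with $\lambda$, it suffices to treat $\lambda\ge1$.

Let $W$ be the span of the $e_k$ with $0<\lambda_k\le\lambda$. Then $S:=\sup_xP(\lambda,x)^{1/2}$ is the least constant such that $\|u\|_\infty\le S\|u\|_2$ on $W$. If $u\in W$ and $\|u\|_2=1$, then $\Delta u\in W$, $\|\Delta u\|_2\le\lambda$ and $\|\Delta u\|_\infty\le\lambda S$. Splitting $g_x=g_{x,T}+(g_x-T)_+$ in \eqref{green1} and using \eqref{cons}, we obtain
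$$S\le C_2\lambda\big(T\varepsilon(T)\big)^{\frac12}+C_2\lambda\varepsilon(T)S$$
for a uniform constant $C_2$. Take $T=T_\lambda$ with $\delta=\frac1{2C_2}$. The last term is then at most $S/2$, and so $S^2\le C\lambda T_\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmgeom} (c)--(e)]
Item (c) follows from
$$V_\omega H_\omega(x,x,t)-1=\sum_{k\ge1}e^{-\lambda_kt}e_k(x)^2=\int_0^\infty e^{-\tau}P(\tau/t,x)\,d\tau$$
and $\ell(\tau/t)\le\ell(\tau)+\ell(1/t)$. Integrating $P(\lambda_k,\cdot)$ over $X$ gives $k\le C\lambda_k^n\ell^n(\lambda_k)$. This proves (d) when $\lambda_k\le k$, and (d) is trivial otherwise. Item (e) follows from $e_k(x)^2\le P(\lambda_k,x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmgeom} (b)]
We use an argument of Rumin \cite{R}. Assume $\bar u=0$ and $\|\nabla u\|_2=1$, so that $u=\sum_{k\ge1}c_ke_k$ with $\sum\lambda_kc_k^2=1$. Put $u_\lambda:=\sum_{0<\lambda_k\le\lambda}c_ke_k$. By the Cauchy-Schwarz inequality, Proposition \ref{spec} and $n\ge2$,
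$$u_\lambda(x)^2\le\sum_{0<\lambda_k\le\lambda}\frac{e_k(x)^2}{\lambda_k}\le\sum_{j\ge0}\frac{2^{j+1}}\lambda P(2^{-j}\lambda,x)\le C_3\lambda^{n-1}\ell^n(\lambda)$$
for a uniform $C_3\ge1$. Let $v:=u^2/(2^{n+2}C_3)$. At a point where $v>0$, suppose that $0<\lambda\le N(v)/v$, that is, $\lambda^{n-1}\ell^n(v)\le v$. Then $\lambda\le\max\{v,1\}$, so $\ell(\lambda)\le2\ell(v)$ and $u_\lambda^2\le2^nC_3v=u^2/4$. Hence $(u-u_\lambda)^2\ge u^2/4\ge v$ for these $\lambda$. By Fubini's theorem,
\[
1=\sum_{k\ge1}\lambda_kc_k^2=\int_0^\infty\|u-u_\lambda\|_2^2\,d\lambda\ge\int_XN(v)\,d\mu.\qedhere
\]
\end{proof}

\appendix

\section{Sharpness of the logarithmic factors}\label{app}

Under an $L^1(\log L)^q$ condition, the optimal volume exponent is detected by an example of Guo-Song \cite[Example 3.1]{GS}; see \cite{ZZ2}. The following radial metrics play this role under the $L^p$ condition.

\begin{prop}
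For every $n\ge2$ and $p>1$ there is a sequence of K\"ahler metrics on $\mathbb{CP}^n$, satisfying {\rm(H1)} and {\rm(H2)} with fixed $\alpha,A,K$, together with a point $o$ and numbers $T\to\infty$ and $R\to0$, such that
$$\|g_{o,T}\|_r\ge c\log T\qquad\text{and}\qquad\mu(B_\omega(o,R))\le CR^{2n}(1-\log R)^{-n}.$$
\end{prop}

\begin{proof}
Let $o$ be the origin of $\mathbb C^n\subset\mathbb{CP}^n$, and let $\omega_X=\chi=\dd\log(1+|z|^2)$. Then (H1) holds for some $\alpha,A$ by \cite{Ti}. Let $\sigma_a(z):=e^{a/2}z$ and $\kappa:=1-\frac1p$. For large $L$ put $\delta:=e^{-\kappa L}$ and
$$\omega:=(1-\delta)\omega_X+\frac\delta L\int_0^L\sigma_a^*\omega_X\,da\in[\omega_X].$$
With $t:=\log|z|^2$ and $\xi_0(t):=e^t/(1+e^t)$, we have
$$\omega=\xi\,\dd t+\xi'\sqrt{-1}\partial t\wedge\bar\partial t,\qquad\xi(t):=(1-\delta)\xi_0(t)+\frac\delta L\int_0^L\xi_0(t+a)\,da.$$
Consequently $\mu(t\le\tau)=\xi(\tau)^n$ and $\nu(t\le\tau)=\xi_0(\tau)^n$, and $\Delta u=u''/\xi'+(n-1)u'/\xi$ for $u=u(t)$.

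For $0\le a\le L$, the identity $\xi_0'=\xi_0(1-\xi_0)$ shows that
$$\frac{\xi_0'(t+a)}{\xi_0'(t)}\le\frac{\xi_0(t+a)}{\xi_0(t)}\le\min\{e^L,\xi_0(t)^{-1}\}.$$
Hence $f_\omega\le2^n(1+\delta^n\min\{e^{nL},\xi_0^{-n}\})$. This gives (H2) with $K=K(n,p)$, because
$$\delta^{np}\int_0^1\min\{e^{nL},m^{-1}\}^p\,dm\le\frac p{p-1}.$$

The interval $I:=[-\frac{1+\kappa}2L,-\kappa L]$ has length $\frac L{2p}$. For $t\in I$ we have $\xi_0(t)\le\delta$, and $\xi_0(t+a)\ge\frac12$ whenever $a\ge L-\frac L{2p}$. So for large $L$,
$$\frac\delta{4p}\le\xi\le2\delta\qquad\text{and}\qquad\xi'\ge\frac\delta L\big(\xi_0(t+L)-\xi_0(t)\big)\ge\frac\delta{4L}\qquad\text{on }I.$$

By symmetry $g_o$ is a function of $t$. It satisfies $\Delta g_o=1$, and $g_o'\to0$ as $t\to+\infty$ since $g_o$ is smooth at infinity. Therefore $-g_o'=(1-\xi^n)/(n\xi^{n-1})>0$. Integrating over $I$ gives $g_o\ge T:=cL\delta^{1-n}$ on the set $\{t\le\min I\}$, which has measure at least $(\delta/4p)^n$. Thus $\|g_{o,T}\|_r\ge cL\ge c\log T$.

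Finally, a path from $o$ to $\{t=\max I\}$ has length at least $c\int_I\sqrt{\xi'}\,dt\ge c\sqrt{\delta L}=:R$. Hence $\mu(B_\omega(o,R))\le(2\delta)^n\le CR^{2n}L^{-n}$, and $1-\log R\le CL$.
\end{proof}

\end{document}
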